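\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{example}[theorem]{Example}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{A Short Solution of the Sextic Moment Problem of Rank 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Curto and Yoo provides a $7$-atomic representing measure for a consistent, positive semidefinite moment matrix $\M(3)$ of rank $7$, when $\M(2)$ is invertible and the algebraic variety has at least $8$ points. Their argument subtracts a point mass, controls the remainder by a determinantal formula and eigenvalue interlacing, and then invokes the Flat Extension Theorem.

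In this paper we prove the theorem directly. One point of the variety defines two commuting symmetric $7\times 7$ matrices, and diagonalizing them gives the measure. No result from the theory of moments is used, and there are no cases to distinguish. The argument also shows that positivity and the variety condition alone suffice whenever $\rank\M(n)=\rank\M(n-1)+1$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

Let $\beta\equiv\beta^{(2n)}=\{\beta_{ij}: i,j\in\mathbb Z_+,\ i+j\le 2n\}$ be a family of real numbers. The \textit{truncated moment problem} (TMP) asks whether $\beta$ has a \textit{representing measure}, that is, a positive Borel measure $\mu$ on $\R^2$ with
$$
\beta_{ij}=\int x^iy^j\,d\mu\qquad(i+j\le 2n).
$$
Write $\PP_m$ for the polynomials in $\R[x,y]$ of degree at most $m$. The \textit{Riesz functional} is the linear map $\Lambda:\PP_{2n}\to\R$ with $\Lambda(x^iy^j)=\beta_{ij}$. For $m\le n$, the \textit{moment matrix} $\M(m)$ is the matrix of the bilinear form $(f,g)\mapsto\Lambda(fg)$ on $\PP_m$ in the monomial basis.

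\subsection{\textbf{Necessary Conditions}}\label{nec}

The \textit{column relations} of $\M(n)$ form the space
$$
\N:=\{p\in\PP_n:\Lambda(pg)=0\text{ for all }g\in\PP_n\},
$$
and their common real zeros form the \textit{algebraic variety} $\V$. Put $r:=\rank\M(n)$ and $v:=\operatorname{card}\V$. If $\mu$ represents $\beta$, then $\Lambda(p^2)=\int p^2\,d\mu$ for $p\in\PP_n$, so $\M(n)\ge0$ and $\operatorname{supp}\mu\subseteq\V$. This inclusion yields the \textit{variety condition} $r\le v$. It also shows that $\M(n)$ is \textit{consistent}, which means that
$$
p\in\PP_{2n},\quad p|_\V\equiv0\quad\Longrightarrow\quad\Lambda(p)=0.
$$

\subsection{\textbf{Flat, Extremal and Quasi-flat Data}}

Three solved cases of TMP with $\M(n)\ge0$ are close to our subject.

\smallskip
\noindent(i) \textit{Flat data}, where $r=\rank\M(n-1)$. The Flat Extension Theorem of R.E.~Curto and L.A.~Fialkow \cite{CF} gives an $r$-atomic measure.

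\smallskip
\noindent(ii) \textit{Extremal data}, where $r=v$. Curto, Fialkow and H.M.~M\"oller \cite{CFM} proved that consistency is sufficient.

\smallskip
\noindent(iii) \textit{Quasi-flat data}, where $r=\rank\M(n-1)+1$. S.M.~Zagorodnyuk \cite{Zag} reduces the existence of commuting self-adjoint extensions of the multiplications by $x$ and $y$ to a system of equations, and obtains explicit solvability conditions in this case. Very recently Curto, F.~El Kouraimi, K.~Idrissi and E.H.~Zerouali \cite{CEIZ} gave a criterion for the existence of a measure in terms of the space $\N+x\N+y\N$. Their construction uses an auxiliary map on $\PP_{n+1}$, defined in four cases.

\subsection{\textbf{The Sextic Problem of Rank 7}}

When $n=3$ and $\M(2)>0$, the first rank beyond flatness is $r=7$. Curto and S.~Yoo treated $v=7$ in \cite{CYdiv}, by the Division Algorithm, and $v\ge8$ in \cite{CY}, by extending the rank-reduction method of \cite{CYquartic}. In \cite{CY} they select a point of $\V$ by means of a generalized Vandermonde matrix, and subtract a mass at that point. A determinantal formula gives the mass, eigenvalue interlacing gives the positivity of the remainder, and the Flat Extension Theorem supplies the other six atoms. These data are quasi-flat, so another route is to derive the conditions in (iii) from the hypotheses and then use the constructions of \cite{Zag} or \cite{CEIZ}.

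\subsection{\textbf{Statement of the Main Results}}

Our purpose is to give a short, self-contained proof of the main theorem of \cite{CY}.

\begin{theorem}[{\cite[Theorem 1.3]{CY}}]\label{main0}
Suppose that $\M(3)$ is positive semidefinite, consistent and of rank $7$, that $\M(2)>0$, and that $8\le v\le\infty$. Then $\beta^{(6)}$ admits a representing measure with exactly $7$ atoms.
\end{theorem}

Multiplication by $x$ and by $y$ is naturally defined on a hyperplane of the $7$-dimensional space $\PP_3/\N$, so only one direction is missing. For that direction we take the vector representing evaluation at a suitable point of $\V$, and we declare it to be a common eigenvector. Symmetry and commutativity can then be read off at once. Since nothing is subtracted, no positivity or rank has to be re-established, and the Flat Extension Theorem is not needed. Nor is there a system to solve or a compatibility condition to verify.

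The proof does not use the hypothesis $v\ge8$. In Section~\ref{general} we show that one may instead drop consistency and assume only $v\ge7$, and we extend the result to all quasi-flat data.

Several ingredients are borrowed. Singling out one point of $\V$ is the idea of \cite{CY}. Recovering a measure from commuting multiplication operators is classical; for truncated problems and cubature see \cite{CF}, \cite{Put}, \cite{DST}, as well as \cite{Zag} and \cite{CEIZ}, which work in the same quotient space. In one variable our construction amounts to G.H.~Golub's method for Gauss--Radau quadrature \cite{Gol}, in which a Jacobi matrix is completed so as to have a prescribed eigenvalue. What we add is the observation that prescribing a point of $\V$ in this way forces the two completed operators to commute.

\section{Preliminary Linear Algebra}\label{prel}

Assume that $\M(n)\ge0$. Then $\N$ is the kernel of a positive semidefinite form of rank $r$, so
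$$
\HH:=\PP_n/\N,\qquad \ip{f}{g}:=\Lambda(fg),
$$
is a real inner product space of dimension $r$. We use the same letter for a polynomial and its class. If $w\in\V$, then every element of $\N$ vanishes at $w$, and so $p\mapsto p(w)$ is a linear functional on $\HH$. Hence there is a vector $k_w\in\HH$ such that
\begin{equation}\label{kernel}
\ip{p}{k_w}=p(w)\qquad(p\in\PP_n).
\end{equation}

The only other fact we need is the following form of the Spectral Theorem, obtained by diagonalizing one operator on each eigenspace of the other.

\begin{lemma}[cf.\ \cite{HJ}]\label{spectral}
Two commuting self-adjoint operators on a finite-dimensional real inner product space have an orthonormal basis of common eigenvectors.
\end{lemma}

\section{$\M(3)$ of Rank 7}\label{rank7}

We restate Theorem~\ref{main0} without the hypothesis on $v$.

\begin{theorem}\label{main}
Suppose that $\M(3)$ is positive semidefinite, consistent and of rank $7$, and that $\M(2)>0$. Then $\beta^{(6)}$ admits a representing measure with exactly $7$ atoms.
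\end{theorem}

\begin{proof}
\textit{Step 1: the point.} Since $\M(2)>0$, the space $\PP_2$ embeds in $\HH$ as a subspace of dimension $6$. Choose $q\in\PP_3$ whose class is a unit vector orthogonal to $\PP_2$. As $\Lambda(q^2)=1$, consistency gives a point $w=(a,b)\in\V$ with $q(w)\ne0$. Put $k:=k_w$. Then $\ip{q}{k}\neq0$, so $k\notin\PP_2$, and every vector of $\HH$ is uniquely of the form $f+sk$ with $f\in\PP_2$ and $s\in\R$.

\medskip
\noindent\textit{Step 2: the operators.} Define $A,B:\HH\to\HH$ by
\begin{equation}\label{def}
A(f+sk):=(x-a)f,\qquad B(f+sk):=(y-b)f.
\end{equation}
The polynomials $(x-a)f$ and $(y-b)f$ vanish at $w$, so by (\ref{kernel}) they are orthogonal to $k$. Thus, for $u=f+sk$ and $u'=g+tk$,
\begin{align*}
\ip{Au}{u'}&=\Lambda\big((x-a)fg\big),\\
\ip{Bu}{u'}&=\Lambda\big((y-b)fg\big),\\
\ip{Au}{Bu'}&=\Lambda\big((x-a)(y-b)fg\big).
\end{align*}
Each right-hand side is symmetric in $f$ and $g$. Therefore $A$, $B$ and $BA$ are self-adjoint, and $BA=(BA)^*=AB$.

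\medskip
\noindent\textit{Step 3: the measure.} By Lemma~\ref{spectral}, $\HH$ has an orthonormal basis $e_1,\dots,e_7$ with $(A+aI)e_i=x_ie_i$ and $(B+bI)e_i=y_ie_i$ for some real $x_i,y_i$. For $f\in\PP_2$ we have $xf=(A+aI)f$ and $yf=(B+bI)f$, whence
$$
\ip{xf}{e_i}=x_i\ip{f}{e_i},\qquad\ip{yf}{e_i}=y_i\ip{f}{e_i}.
$$
Applying these identities repeatedly to monomials, we obtain
\begin{equation}\label{coord}
\ip{p}{e_i}=\ip{1}{e_i}\,p(x_i,y_i)\qquad(p\in\PP_3).
\end{equation}
Let $\mu:=\sum_{i=1}^7\ip{1}{e_i}^2\,\delta_{(x_i,y_i)}$. By Parseval's identity and (\ref{coord}),
$$
\Lambda(p_1p_2)=\sum_{i=1}^7\ip{p_1}{e_i}\ip{p_2}{e_i}=\int p_1p_2\,d\mu\qquad(p_1,p_2\in\PP_3).
$$
Such products span $\PP_6$, so $\mu$ represents $\beta^{(6)}$. Finally, the seven functionals in (\ref{coord}) are linearly independent. Hence no $\ip{1}{e_i}$ is zero and no two of the points $(x_i,y_i)$ coincide. \qed
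\end{proof}

The rest of this section compares the proof with rank reduction, and is not needed elsewhere.

\begin{remark}\label{compare}
Subtracting a mass $\rho$ at a point $w\in\V$ replaces the inner product of $\HH$ by the form $\ip{f}{g}-\rho\ip{f}{k_w}\ip{g}{k_w}$. This form is degenerate only for $\rho=\|k_w\|^{-2}$, and its kernel is then $\R k_w$. Consequently, the reduced moment matrix is flat exactly when $k_w\notin\PP_2$, that is, when $q(w)\ne0$. In the proof given in the arXiv version of \cite{CY}, the point is only required to have a Vandermonde row that depends linearly on the rows of other points of $\V$. The next example shows that this requirement does not ensure flatness. The choice made in Step~1 does.
\end{remark}

\begin{example}
Let $\beta^{(6)}$ consist of the moments of the measure with unit masses at
$$
(\pm1,0),\quad(\pm2,0),\quad(0,1),\quad(1,1),\quad(0,2).
$$
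A polynomial in $\PP_3$ vanishing at the first four points is divisible by $y$, and the last three points are not collinear. It follows that $\M(2)>0$ and
$$
\N=\operatorname{span}\{xy(x-1),\ xy(y-1),\ y(y-1)(y-2)\}.
$$
So $r=7$, and $\V$ consists of the $x$-axis and the last three points. The cubic $5x^3-17x+12xy$ vanishes at those three points, and takes the values $\mp12$ at $(\pm1,0)$ and $\pm6$ at $(\pm2,0)$. It is therefore orthogonal to $\PP_2$, and we may take $q$ to be a multiple of it. The Vandermonde row of the origin is a combination of the rows of the first four points, yet $q(0,0)=0$. The points available in Step~1 are the $(a,0)$ with $a(5a^2-17)\ne0$. \qed
\end{example}

\section{$\M(n)$ with $r=\rank\M(n-1)+1$}\label{general}

Now let $n\ge1$ be arbitrary, and assume that $\M(n)\ge0$ and $r=\rank\M(n-1)+1$. The matrix $\M(n-1)$ may be singular. The image $\HH_0$ of $\PP_{n-1}$ in $\HH$ is a hyperplane, and we again choose $q\in\PP_n$ whose class is a unit vector orthogonal to it. The proof of Theorem~\ref{main} yields the following.

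\begin{corollary}\label{cor}
Under these assumptions, the following are equivalent:
\begin{enumerate}[(i)]
\item $\beta^{(2n)}$ has an $r$-atomic representing measure;
\item $\beta^{(2n)}$ has a representing measure;
\item $\M(n)$ is consistent;
\item $r\le v$;
\item $q(w)\ne0$ for some $w\in\V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Representing measures are supported in $\V$, so (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv). Also (iii)$\Rightarrow$(v), because $\Lambda(q^2)=1$.

(iv)$\Rightarrow$(v). Suppose that $q|_\V\equiv0$. Since $\PP_n=\PP_{n-1}+\R q+\N$, the spaces $\PP_n$ and $\PP_{n-1}$ restrict to the same space $\mathcal F$ of functions on $\V$. Thus $\mathcal F$ contains the constants and is invariant under multiplication by $x$ and $y$, so it contains the restriction of every polynomial. Polynomials take arbitrary values on any finite set, and $\mathcal F$ is a quotient of $\HH_0$. Hence $v\le\dim\mathcal F\le r-1$.

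(v)$\Rightarrow$(i). Write $w=(a,b)$ and $k:=k_w$. As in Step~1, $\HH$ is the direct sum of $\HH_0$ and $\R k$. We check that (\ref{def}), with $f\in\PP_{n-1}$, depends only on the class of $f$. If $f\in\PP_{n-1}\cap\N$, then $(x-a)f$ is orthogonal to $k$, and
$$
\ip{(x-a)f}{g}=\ip{f}{(x-a)g}=0\qquad(g\in\PP_{n-1}).
$$
So $(x-a)f=0$ in $\HH$, and likewise $(y-b)f=0$. Steps~2 and~3 now apply with $\PP_{n-1},\PP_n,\PP_{2n},r$ in place of $\PP_2,\PP_3,\PP_6,7$. \qed
\end{proof}

In particular, consistency follows from the other hypotheses of Theorem~\ref{main0}, and the additional conditions given for $r=v=7$ in \cite[Section~4]{CYdiv} hold automatically. The count in (iv)$\Rightarrow$(v) is a standard one; a closely related bound is discussed in \cite{CYcard}. Finally, Corollary~\ref{cor} holds in any number of variables with the same proof. One defines an operator for each coordinate as in (\ref{def}), and Step~2 shows that these commute pairwise, so they can be diagonalized simultaneously.

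\end{document}
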